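\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\twr}{{\rm twr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\title{The diagonal Ramsey number of cliques versus monotone paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $r_3(K_s,P_n)$ be the least $N$ such that every red/blue coloring of the triples of $\{1,\ldots,N\}$ contains a red clique on $s$ vertices or a blue monotone path on $n$ vertices. Mubayi and Suk asked for an improvement of the bounds $2^n<r_3(K_n,P_n)<2^{n^2\log n}$. We prove that $r_3(K_n,P_n)\le 2^{n^{4/3+o(1)}}$, and more generally that $r_3(K_s,P_n)\le 2^{sn^{1/3+o(1)}}$ for all $s\ge n$. A corresponding improvement follows in every higher uniformity.
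\end{abstract}

\section{Introduction}

The cups-caps theorem of Erd\H os and Szekeres \cite{es} determines how many vertices force a long monotone path in a two-coloring of ordered triples. This paper is about what happens when, in one of the two colors, we ask for a clique of the same size instead.

All our hypergraphs have linearly ordered vertex sets, and copies must respect the order. We write $K_s$ for the complete $k$-uniform hypergraph on $s$ vertices. The \emph{monotone path} $P_n$ has vertex set $[n]=\{1,\ldots,n\}$, and its edges are the sets of $k$ consecutive vertices. The Ramsey number $r_k(G,H)$ is the least $N$ such that each red/blue coloring of the $k$-tuples of $[N]$ has a red $G$ or a blue $H$. Similarly, $r_k(G;q)$ is the least $N$ for which each $q$-coloring has a monochromatic $G$. Logarithms are binary, $\twr_1(x)=x$, and $\twr_{i+1}(x)=2^{\twr_i(x)}$.

In this notation the cups-caps theorem reads $r_3(P_s,P_n)=\binom{s+n-4}{s-2}+1$. It was extended to more colors and higher uniformities in \cite{fpss,mosh}. For cliques, Mubayi and Suk \cite{ms1} proved that
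\begin{equation}\label{multi}
r_2(K_{\lfloor s/q\rfloor};q)\le r_3(K_s,P_{q+2})\le r_2(K_s;q).
\end{equation}
For fixed $s$, they later obtained a quasipolynomial bound on $r_3(K_s,P_n)$ \cite{ms2}. Gishboliner, Jin and Sudakov \cite{gjs} improved this to a polynomial of degree roughly $s^s$. Neither result is useful when $s$ and $n$ are comparable. In that range Mubayi and Suk \cite{ms2} recorded the bounds
$$2^n<r_3(K_n,P_n)<2^{n^2\log n}$$
and posed the problem of improving them. The upper bound comes from (\ref{multi}). Since $r_2(K_n;n)\ge 2^{\Omega(n^2)}$ by a construction of Abbott \cite{ab}, no progress on multicolor Ramsey numbers can make this exponent subquadratic. Our main result lowers it by a power of $n$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all $s\ge n\ge 3$,
$$\log r_3(K_s,P_n)\le s\,n^{1/3}\,2^{C\sqrt{\log n}}.$$
In particular, $r_3(K_n,P_n)\le 2^{n^{4/3+o(1)}}$.
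\end{theorem}

\noindent The argument of Erd\H os and Rado \cite{er} carries this to all uniformities, where the top of the tower was previously $O(n^2\log n)$.

\begin{theorem}\label{higher}
For each fixed $k\ge 3$, we have $r_k(K_n,P_n)\le \twr_{k-1}\left(n^{4/3+o(1)}\right)$.
\end{theorem}

As for lower bounds, $r_k(K_n,P_n)\ge r_k(P_n,P_n)\ge\twr_{k-1}(\Omega(n))$ by \cite{mosh}. For $k=3$, a recent construction of OpenAI (see \cite{st}) shows that $r_2(K_3;q)\ge q^{\Omega(q)}$. Putting $q=\lfloor n/3\rfloor$ in (\ref{multi}), the bounds now stand at
$$2^{\Omega(n\log n)}\le r_3(K_n,P_n)\le 2^{n^{4/3+o(1)}}.$$
We have not been able to close this gap.

\begin{problem}
Is $r_3(K_n,P_n)=2^{n^{1+o(1)}}$?
\end{problem}

\subsection{Non-increasing sets}

Let $\chi$ color the pairs of $[N]$ with colors from $[q]$. Following \cite{ms2}, we call $S\subset[N]$ \emph{non-increasing} if all $u<v<w$ in $S$ satisfy
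$$\chi(u,v)\ge\chi(v,w)\qquad\text{and}\qquad \chi(u,w)\in\{\chi(u,v),\chi(v,w)\}.$$
Let $f(s;q)$ be the least $N$ for which every such $\chi$ has a non-increasing set of size $s$. Theorem \ref{main} is a consequence of the following bound.

\begin{theorem}\label{noninc}
There is an absolute constant $C$ such that $\log f(s;q)\le s\,q^{1/3}\,2^{C\sqrt{\log q}}$ for all $s\ge q\ge 2$.
\end{theorem}

The simplest non-increasing sets are the \emph{lexicographic} ones of \cite{gjs}. These are the sets $x_1<\cdots<x_s$ with colors $c_1\ge\cdots\ge c_{s-1}$ such that either $\chi(x_i,x_j)=c_i$ for all $i<j$, or $\chi(x_i,x_j)=c_{j-1}$ for all $i<j$. They arise from repeatedly passing to the neighborhood of a vertex. They cannot give Theorem \ref{noninc}, because forcing one of size $s\ge q$ requires $2^{\Omega(s\sqrt q)}$ vertices.

\begin{proposition}\label{lex}
For $r\ge1$ and $k\ge3$, the pairs of an ordered set of size $\lfloor 2^{k/2}\rfloor^{r^2}$ can be colored with $2r^2$ colors so that every lexicographic non-increasing set has at most $2rk$ vertices.
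\end{proposition}

The proof of Theorem \ref{noninc} starts from a coloring with no non-increasing set of size $s$ and shrinks the vertex set while learning more about it. If non-increasing sets with colors in an interval $I$ have size at most $k$, then dependent random choice (see \cite{fs}) lets us cut $I$ into two intervals whose bounds add up to $k$. We can afford about $q^{1/3}$ such cuts. Intervals with at most $q^{2/3}$ colors are treated directly in Section \ref{secfew}, using the density boosts of Balister et al.~\cite{bbc}.

The difficulty is that we can cut only at a color that is currently dense. That color may lie so close to an end of $I$ that the cut achieves little. Section \ref{secext} overcomes this with a recursion in which dependent random choice is used only to make the unwanted sets rare for a limited time. This is much cheaper than destroying them.

\section{Sieves and procedures}

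In Sections 2 to 5, $q$ is sufficiently large, $\chi$ colors the pairs of $[N]$ with colors from $[q]$, and all implied constants are absolute. We put
$$\ell=\log q,\qquad p=\frac1{16q},\qquad m=\lceil q^{2/3}\rceil,\qquad \Lambda=q^{1/3}\ell^4.$$

Let $I$ be an interval of colors. An \emph{$(I,k)$-set} is a non-increasing set of $k\ge1$ vertices all of whose pairs have colors in $I$. In particular, each vertex is an $(I,1)$-set. A set $X$ is \emph{$(I,k)$-bounded} if it contains no $(I,j)$-set with $j>k$. We write $I_{\ge c}$ for the set of colors in $I$ that are at least $c$, and define $I_{\le c}$ and $I_{<c}$ likewise. A \emph{$c$-clique} is a set all of whose pairs have color $c$. We write $N_c^+(S)$ for the set of $y>\max S$ with $\chi(x,y)=c$ for all $x\in S$.

Reversing both the order of the vertices and the order of the colors preserves non-increasing sets. So every statement below has a mirror image, which we use freely.

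\begin{lemma}\label{glue}
Let $c\in I$, let $S$ be an $(I_{\ge c},t)$-set, and let $T\subset N_c^+(S)$ be an $(I_{\le c},j)$-set. Then $S\cup T$ is an $(I,t+j)$-set. Hence, if $S\subset X$ and $X$ is $(I,k)$-bounded, then $X\cap N_c^+(S)$ is $(I_{\le c},k-t)$-bounded.
\end{lemma}

\begin{proof}
Let $u<v<w$ meet both sets. If $v\in S$, then $\chi(u,v)\ge c=\chi(v,w)=\chi(u,w)$. If $v\in T$, then $\chi(u,v)=\chi(u,w)=c\ge\chi(v,w)$.
\end{proof}

A color is \emph{popular} in $X$ if at least $4p|X|^2$ pairs of $X$ have this color. Every set with at least two vertices has a popular color. We will often use the following averaging fact.
\begin{equation}\label{avg}
\parbox{0.85\textwidth}{Given at least $2p|X|^2$ pairs of $X$, there are at least $p|X|$ vertices each of which is the smaller vertex of at least $p|X|$ of these pairs.}
\end{equation}

Let $\F$ be a family of nonempty sets. A \emph{sieve on $X$ for $\F$ of strength $\sigma$} is a random set $U$ such that $\Pr(x\in U)\ge p$ for every $x\in X$, and $\Pr(S\subset U)\le 2^{-\sigma}$ for every $S\in\F$ contained in $X$.

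\begin{lemma}\label{dich}
Let $c$ be popular in $X$, let $\F$ be a family of nonempty subsets of $X$, and let $\sigma>0$. Then there is $X'\subset X$ with $|X'|\ge p|X|$ such that either
\begin{enumerate}
\item[(a)] $X'$ is covered by at most $2^\sigma$ sets $N_c^+(S)$ with $S\in\F$, or
\item[(b)] there is a sieve on $X'$ for $\F$ of strength $\sigma$.
\end{enumerate}
If $|X\cap N_c^+(S)|<2^{-\sigma}|X|$ for all $S\in\F$, then we can take (b) to hold.
\end{lemma}

\begin{proof}
Start with $Y=\emptyset$. While some $N_c^+(S)$ with $S\in\F$ contains at least $2^{-\sigma}|X|$ vertices of $X\setminus Y$, add these vertices to $Y$. This happens at most $2^\sigma$ times, and never under the last hypothesis of the lemma. If $|Y|\ge p|X|$ at the end, then (a) holds with $X'=Y$.

Otherwise, at least $3p|X|^2$ pairs $x<y$ in $X$ have color $c$ and $y\notin Y$. Let $X'$ be the set of vertices given by (\ref{avg}) for these pairs. Choose $y\in X$ uniformly at random. Put $U=\{x<y:\chi(x,y)=c\}$ if $y\notin Y$, and $U=\emptyset$ if $y\in Y$. Each $x\in X'$ lies in $U$ with probability at least $p$. For $S\in\F$, we have $S\subset U$ only if $y\in N_c^+(S)\setminus Y$, which has probability less than $2^{-\sigma}$.
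\end{proof}

The next lemma is dependent random choice.

\begin{lemma}\label{drc}
Let $\F$ be a family of $k$-sets, and suppose there is a sieve on $X$ for $\F$ of strength $k\Lambda$. For every $D>0$, there is $X'\subset X$ with $\log(|X|/|X'|)=O((D/\Lambda+1)\ell)$ that contains at most $(2^{-D}|X|)^k$ members of $\F$.
\end{lemma}

\begin{proof}
Let $h=\lceil 2D/\Lambda\rceil$, and let $X'$ be the intersection of $X$ with $h$ independent copies of the sieve. Then $\E|X'|\ge p^h|X|$, so the event $|X'|\ge (p/2)^h|X|$ has probability at least $(p/2)^h$. The expected number of members of $\F$ in $X'$ is at most $2^{-hk\Lambda}|X|^k$. Since $2/p\le 2^{\Lambda/2}$, for some outcome in this event their number is at most
$$(2/p)^h2^{-hk\Lambda}|X|^k\le 2^{-hk\Lambda/2}|X|^k\le (2^{-D}|X|)^k.\qedhere$$
\end{proof}

We will shrink a set $X$, initially $[N]$, in a sequence of steps. In each step we choose a color that is popular in $X$ and \emph{call} one of several \emph{procedures} with this color. A procedure \emph{for} a set $J$ of colors is called only with colors in $J$. It answers by replacing $X$ with a nonempty subset $X'$, and it \emph{pays} an amount that is at least $\max\{1,\log(|X|/|X'|)\}$. The \emph{time} is the total amount paid so far. Thus, while the time advances by $D$, the size of $X$ drops by a factor of at most $2^D$.

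A procedure may pass a call to a subprocedure, whose payments are then regarded as its own. Between two calls to a procedure, other procedures may shrink $X$ arbitrarily. This does no harm, because every property of $X$ that a procedure records will be inherited by subsets. The hypotheses on $X$ in the lemmas below refer to the moment when the procedure is started.

\section{Intervals with few colors}\label{secfew}

We first treat a single color. The proof adapts the book algorithm of \cite{bbc}. The passage from negative to positive correlation through nonnegative moments also appears in the work of Kelley and Meka \cite{km}.

\begin{lemma}\label{one}
There is an absolute constant $C_0\ge1$ with the following property. Let $k\ge1$ and $\nu\ge0$. Suppose there is a sieve on $X$ of strength $C_0k\ell^2$ for all but at most $\nu^k$ of the $c$-cliques of size $k$ in $X$. Then there is a procedure for $\{c\}$ that answers every call made while $|X|>\nu/p$, and pays $O(k\ell^2)$ in total.
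\end{lemma}

\begin{proof}
The procedure maintains an integer $j\ge 1$, numbers $\rho$ and $\varepsilon$, and a random set $U$, such that
\begin{itemize}
\item $\Pr(x\in U)\ge\rho$ for all $x\in X$, and
\item $\Pr(K\subset U)\le\varepsilon$ for all $c$-cliques $K\subset X$ of size $j$, apart from at most $\nu^j$ \emph{exceptional} ones.
\end{itemize}
Initially $j=k$, $\rho=p$ and $\varepsilon=2^{-C_0k\ell^2}$. We check at the end that $\varepsilon<p/2\le\rho$ throughout. It follows that $j\ge2$ at each call, since $j=1$ would make all the vertices exceptional, whereas $|X|>\nu$.

Let $\delta=1/(2k)$ and $\gamma=(1+\delta)^{1/2}$, and fix an even integer $h=O(k\ell)$ with $\gamma^h>16q$. At a call, first delete vertices from $U$ independently at random, so that $\Pr(x\in U)=\rho$ for all $x\in X$. This preserves both properties. For $x,y\in X$, put $F(x,y)=\Pr(x,y\in U)/\rho^2$. Conditioning $U$ on the event $x\in U$ gives a random set that contains $y$ with probability $\rho F(x,y)$. Since $c$ is popular, one of the following cases occurs.

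\medskip\noindent\emph{Case 1: at least $2p|X|^2$ pairs of color $c$ have $F\ge1-\delta$.} For these pairs, (\ref{avg}) gives at least $p|X|>\nu$ vertices. One of them, say $x$, is the first vertex of at most $\nu^{j-1}$ exceptional cliques. Replace $X$ with the set of $y>x$ in $X$ such that $\chi(x,y)=c$ and $F(x,y)\ge1-\delta$, and pay $\log(1/p)$. Condition $U$ on $x\in U$. Adding $x$ to a $c$-clique in the new $X$ gives a $c$-clique in the old $X$. So the two properties hold with $(j-1,(1-\delta)\rho,\varepsilon/\rho)$ in place of $(j,\rho,\varepsilon)$.

\medskip\noindent\emph{Case 2: at least $2p|X|^2$ pairs have $F<1-\delta$.} Let $x,y$ be independent uniform elements of $X$, and let $R=F-1$. Then $\Pr(R<-\delta)\ge1/(4q)$. The matrix $\rho^2R$ is the covariance matrix of the indicators of the events $x\in U$. By the Schur product theorem all entrywise powers of $R$ are positive semidefinite, so $\E R(x,y)^i\ge0$ for all $i$. As $h$ is even,
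$$\E F^h=\E(1+R)^h\ge\frac12\,\E\left[(1+R)^h+(1-R)^h\right]\ge\frac{(1+\delta)^h}{8q}>2\gamma^h.$$
Fix $x$ with $\E_yF(x,y)^h>2\gamma^h$. There is $\lambda\ge\gamma$ with $\Pr_y(F(x,y)\ge\lambda)\ge\lambda^{-2h}$, since otherwise
$$\E_yF(x,y)^h\le\gamma^h+\int_{\gamma^h}^\infty z^{-2}\,dz\le2\gamma^h.$$
Replace $X$ with $\{y\in X:F(x,y)\ge\lambda\}$ and pay $2h\log\lambda\ge1$. Condition $U$ on $x\in U$. The two properties now hold with $(j,\lambda\rho,\varepsilon/\rho)$.

\medskip
Case 1 occurs fewer than $k$ times and $(1-\delta)^k\ge1/2$, so $\rho\ge p/2$ throughout. Since $\rho\le1$, the product of all the numbers $\lambda$ is at most $2/p$. Hence Case 2 occurs at most $\log(2/p)/\log\gamma=O(k\ell)$ times, and the total payment is at most $k\log(1/p)+2h\log(2/p)=O(k\ell^2)$. Finally, $\varepsilon$ grows by a factor of at most $(2/p)^{O(k\ell)}$, with an implied constant independent of $C_0$. So $\varepsilon<p/2$ throughout if $C_0$ is large enough.
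\end{proof}

We combine this with an on-line version of the proof of the monotone subsequence theorem \cite{es}, in which each term of the sequence is a monochromatic clique.

\begin{lemma}\label{few}
Let $J$ be an interval of at most $m$ colors, let $t$ be a power of two, and let $\nu\ge0$. Suppose that $X$ contains at most $\nu^{t+1}$ of the $(J,t+1)$-sets. Then there is a procedure for $J$ that answers every call made while $|X|>\nu/p$, and pays $O(t\sqrt m\,\ell^3)$ in total.
\end{lemma}

\begin{proof}
Let $B$ be the largest power of two not exceeding $\min\{t,\sqrt m\}$, let $k=t/B$, and let $\sigma=C_0k\ell^2$. Note that either $k=1$ or $k<2t/\sqrt m$. Write $J=[u,v]$ and $t_i=t+1-ik$. The procedure maintains integers $a_i,b_i$ for $0\le i\le B$ with the following properties.
\begin{itemize}
\item If $a_i\ge u$, then $X$ contains at most $\nu^{t_i}$ of the $([u,a_i],t_i)$-sets.
\item If $b_i\le v$, then $X$ contains at most $\nu^{t_i}$ of the $([b_i,v],t_i)$-sets.
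\end{itemize}
Initially $a_0=v$ and $b_0=u$, while $a_i=u-1$ and $b_i=v+1$ for $i\ge1$. Each color is \emph{open} at first. Once a color is \emph{closed}, all calls with it are passed to a subprocedure from Lemma \ref{one}.

Consider a call with an open color $c$. Since $t_B=1$ and $|X|>\nu$, we have $a_B<u$ and $b_B>v$. Let $i$ be the largest index with $a_i\ge c$, and let $j$ be the largest index with $b_j\le c$. Then $i,j<B$ and $a_{i+1}<c<b_{j+1}$. We assume that $c\ge(a_{i+1}+b_{j+1})/2$; otherwise we use the mirror image of what follows. Call a $c$-clique $K\subset X$ of size $k$ \emph{wide} if $|X\cap N_c^+(K)|\ge2^{-\sigma}|X|$.

Suppose that more than $\nu^k$ cliques are wide. If $K$ is wide and $T$ is a $([u,c],t_{i+1})$-set in $X\cap N_c^+(K)$, then $K\cup T$ is a $([u,a_i],t_i)$-set by Lemma \ref{glue}. Different pairs $(K,T)$ give different sets. So for some wide $K$ there are at most $\nu^{t_{i+1}}$ such sets $T$. Replace $X$ with $X\cap N_c^+(K)$, pay $\sigma$, and set $a_{i+1}=c$.

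Suppose instead that at most $\nu^k$ cliques are wide. Apply the last part of Lemma \ref{dich} to the family of the other $c$-cliques of size $k$, and pay $\log(1/p)$. The hypothesis of Lemma \ref{one} now holds, and we close $c$.

A step of the first kind at least halves the integer $b_{j+1}-a_{i+1}$ and leaves it positive. Each difference $b_{j+1}-a_{i+1}$ starts at $|J|+1$ and never increases. So there are at most $B^2\log(m+1)$ steps of the first kind, and they pay $O(B^2k\ell^3)=O(t\sqrt m\,\ell^3)$ in total. If $k=1$, then (\ref{avg}) gives more than $\nu$ wide cliques at each call, so no color is ever closed. If $k>1$, the closed colors account for at most $m\cdot O(k\ell^2)=O(t\sqrt m\,\ell^2)$.
\end{proof}

\section{The extreme colors of an interval}\label{secext}

The next lemma says that repeated calls with the largest colors of $I$ eventually improve the bound for the colors below them. In return, the procedure uses up a small fraction of all the time that passes while it runs.

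\begin{lemma}\label{ext}
There is an absolute constant $C_1$ such that the following holds for all integers $w\ge2$ and $d\ge0$. Let $X$ be $(I,k)$-bounded, let $J$ consist of the $|J|$ largest colors of $I$, where $|J|\le\min\{m,w^d\}$, and let $t$ be a power of two. Then there is a procedure for $J$ that answers every call until it \emph{finishes} (if it ever does), with these properties.
\begin{enumerate}
\item[(i)] When it finishes, $X$ is $(I_{\le c},k-t)$-bounded for some color $c$ with which it has been called.
\item[(ii)] If $t=1$, it finishes at its first call.
\item[(iii)] At every moment, its total payment is at most
$$C_1\ell^3\left(5^dwt\Lambda+\frac{d\Delta}{\Lambda}\right),$$
where $\Delta$ is the time between its first call and its latest call.
\end{enumerate}
\end{lemma}

\begin{proof}
We call $t$ the \emph{target}, and use induction on $d$. If $d=0$ or $t=1$, answer each call with color $c$ by choosing $x\in X$ with $|X\cap N_c^+(\{x\})|\ge p|X|$ and passing to this set. Finish after $t$ calls. When $d=0$ the color $c$ is always the largest color of $I$, so in both cases Lemma \ref{glue} gives (i). The payment is at most $t\log(1/p)$.

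Now let $d\ge1$ and $t\ge2$. Partition $J$ into at most $w$ intervals $J_1,J_2,\ldots$, each of size at most $w^{d-1}$, listed from the largest colors to the smallest. The procedure maintains an index $e$ and integers $g_1,g_2,\ldots$, all initially $0$. The index $e$ is the largest one for which there has been a call with a color in $J_e$. Once $e\ge 1$, we write $J'=J_1\cup\cdots\cup J_{e-1}$ and maintain two properties.
\begin{enumerate}
\item[(A)] $X$ is $(I\setminus J',\,k-g_1-\cdots-g_{e-1})$-bounded.
\item[(B)] If $e\ge2$, there is a sieve on $X$ of strength $(t+1)\Lambda$ for the $(J',t+1)$-sets.
\end{enumerate}
Let $D=t\Lambda^2$. A call with a color $c\in J_i$ is answered as follows.

\medskip\noindent\emph{Case 1: $i>e$.} Suppose that some $(J_{\ge c},t+1)$-set $S\subset X$ has $|X\cap N_c^+(S)|\ge2^{-(t+1)\Lambda}|X|$. Then pass to $X\cap N_c^+(S)$, pay $(t+1)\Lambda$, and finish. Property (i) follows from Lemma \ref{glue}.

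If there is no such $S$, use Lemma \ref{dich} to obtain a sieve of strength $(t+1)\Lambda$ for the $(J_{\ge c},t+1)$-sets, and pay $\log(1/p)$. Set $e=i$ and discard all subprocedures. The new $J'$ is contained in $J_{\ge c}$, so (B) holds. We verify (A) in the next case.

\medskip\noindent\emph{Case 2: $i=e$.} Pass the call to the subprocedure for $J_e$. If none is running, first start one by the induction hypothesis, using the bound in (A) and the target $t'=\max\{1,2g_e\}$. When this subprocedure finishes, set $g_e=t'$. At that moment $X$ is $(I_{\le c'},k-g_1-\cdots-g_e)$-bounded for some $c'\in J_e$ with which we have been called. Since $g_j=0$ for $j>e$, this shows that (A) remains true whenever $e$ increases. If now $g_1+\cdots+g_e\ge t$, then (i) holds and we finish.

\medskip\noindent\emph{Case 3: $i<e$.} If there is a subprocedure for $J'$ that was started at most $D$ time units ago, pass the call to it. Otherwise, discard the old one, if any, and put $\nu=2^{-2D}|X|$. Apply Lemma \ref{drc} to the sieve in (B), with $2D$ in place of $D$, and pay $O(t\Lambda\ell)$. Now $X$ contains at most $\nu^{t+1}$ of the $(J',t+1)$-sets, so we may start a subprocedure for $J'$ by Lemma \ref{few}. We regard it as started at the time of the present call. During the next $D$ time units we have $|X|\ge2^D\nu>\nu/p$, so it can answer all the calls passed to it.

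\medskip
It remains to prove (iii). Case 1 pays at most $w\log(1/p)+(t+1)\Lambda$ in total. In Case 3, subprocedures with the same value of $e$ are started more than $D$ time units apart, so there are at most $w+\Delta/D$ subprocedures altogether. Each accounts for $O(t\Lambda\ell+t\sqrt m\,\ell^3)=O(t\Lambda\ell^3)$. Hence, for a large enough absolute constant $C_1$, Cases 1 and 3 together pay at most
\begin{equation}\label{c13}
C_1\ell^3\left(wt\Lambda+\frac{\Delta}{\Lambda}\right).
\end{equation}

For Case 2, consider the values $g_i$ just before the latest call. Their sum is at most $t-1$. If $g_i\ge1$, then the targets of the subprocedures started for $J_i$ are distinct powers of two, none exceeding $2g_i$, so they add up to at most $4g_i$. If $g_i=0$, then by (ii) a subprocedure for $J_i$ can only have been started by the latest call, and its target is $1$. So all the targets add up to at most $4t$. These subprocedures run one after another, so their values of $\Delta$ add up to at most ours. By induction, they pay at most
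$$C_1\ell^3\left(4\cdot5^{d-1}wt\Lambda+\frac{(d-1)\Delta}{\Lambda}\right).$$
Adding (\ref{c13}) gives (iii).
\end{proof}

\section{Non-increasing sets: Proofs of Theorems \ref{main}, \ref{higher} and \ref{noninc}}

\begin{proof}[Proof of Theorem \ref{noninc}]
For bounded $q$, the theorem follows from $f(s;q)\le r_2(K_s;q)\le q^{qs}$. So let $q$ be large and $s\ge q$, and suppose that $\chi$ has no non-increasing set of size $s$. We must bound $L=\log N$. Put $d=\lceil\sqrt\ell\,\rceil$ and $w=2^d$, so that $w^d\ge q$. Let $t$ be the power of two with $sq^{-1/3}\le t<2sq^{-1/3}$.

We make steps as long as the time is at most $L-1$. During this period $|X|\ge2$, so there is a popular color. Each step pays at least $1$, so the total payment eventually exceeds $L-1$. We now describe the procedures, and then bound this total from above.

We maintain a partition of $[q]$ into intervals $I$, each with an integer $k_I$, such that $X$ is $(I,k_I)$-bounded and $\sum_Ik_I=s$. As $X$ is nonempty, every $k_I$ is positive. We start with the single interval $[q]$. An interval is \emph{small} if it has at most $m$ colors, and \emph{large} otherwise. A small interval $I$ is never subdivided. Its colors are handled by Lemma \ref{few}, with $\nu=0$ and with $k_I$ rounded up to a power of two.

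Let $I$ be large, and write $k=k_I$. We describe the procedure for its \emph{upper half}, the set of its $\lfloor|I|/2\rfloor$ largest colors. The other colors of $I$ are handled by the mirror image. For each color $c$ in the upper half, we maintain integers $\tau_c<\tau_c'$ such that
\begin{enumerate}
\item[(P)] $X$ is a union of at most $2^{\tau_c\Lambda}$ sets that are $(I_{\le c},k-\tau_c)$-bounded, and
\item[(Q)] there is a sieve on $X$ of strength $\tau'_c\Lambda$ for the $(I_{\ge c},\tau_c')$-sets.
\end{enumerate}
Both hold initially with $\tau_c=0$ and $\tau_c'=k+1$, the sieve being $X$ itself. A call with color $c$ is answered as follows.

\medskip\noindent\emph{Case 1: $\tau_c'\ge\tau_c+2$.} Let $\tau=\lfloor(\tau_c+\tau_c')/2\rfloor$. Apply Lemma \ref{dich} to the $(I_{\ge c},\tau)$-sets in $X$ with $\sigma=\tau\Lambda$, and pay $\log(1/p)$. In outcome (a), Lemma \ref{glue} lets us set $\tau_c=\tau$. In outcome (b), set $\tau_c'=\tau$.

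\medskip\noindent\emph{Case 2: $\tau_c'=\tau_c+1$, and either $|I_{\ge c}|>m$ or $\tau_c\ge t$.} Pass to the largest of the sets in (P), paying $\tau_c\Lambda$. Then apply Lemma \ref{drc} to (Q) with $D=L+1$, which leaves no $(I_{\ge c},\tau_c+1)$-set. Now \emph{cut} $I$: replace it with $I_{\ge c}$ and $I_{<c}$, with the integers $\tau_c$ and $k-\tau_c$ respectively.

\medskip\noindent\emph{Case 3: $\tau_c'=\tau_c+1$, $|I_{\ge c}|\le m$ and $\tau_c<t$.} Pass the call to a subprocedure from Lemma \ref{ext} with target $t$, where $J$ consists of the colors $c$ of the upper half with $|I_{\ge c}|\le m$. The same subprocedure serves all such calls. If it finishes, then $X$ is $(I_{\le c'},k-t)$-bounded for a color $c'$ with which it was called. This color has $|I_{\ge c'}|\le m$ and $\tau'_{c'}\le t$. Apply Lemma \ref{drc} with $D=L+1$ to the sieve for $c'$ in (Q), so that $X$ becomes $(I_{\ge c'},t)$-bounded. Then cut $I$ into $I_{\ge c'}$ and $I_{<c'}$, with the integers $t$ and $k-t$ respectively.

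\medskip
When $I$ is cut, the procedures for both of its halves are discarded, and new ones are started for the two new intervals.

We first count the cuts. In every cut, including the mirrored ones, the part cut off the end of $I$ has at most $\lceil|I|/2\rceil\le 2|I|/3$ colors. If it has more than $m$ colors, then both parts have at least $m$ colors. There are at most $q/m\le q^{1/3}$ cuts of this kind. Every other cut creates a small interval whose integer is at least $t$, so there are at most $s/t\le q^{1/3}$ of them. Hence $O(q^{1/3})$ large intervals are ever created. At most $q^{1/3}$ of them are present at any one time.

The payments are of four types.

\begin{enumerate}
\item The small intervals pay $O(s\sqrt m\,\ell^3)=O(s\Lambda)$ in total, by Lemma \ref{few}.

\item Case 1 occurs $O(\log s)$ times for each color of each large interval. Since $s\ge q$, we have $q\log s\le s\ell$. So these steps pay $O(q^{4/3}\ell\log s)=O(s\Lambda)$.

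\item The quantity $\sum_Ik_I\log|I|$ is nonnegative, starts at $s\ell$, and never increases. A cut in Case 2 decreases it by at least $\tau_c\log(3/2)$. So the payments $\tau_c\Lambda$ add up to $O(s\Lambda\ell)$. Each cut also applies Lemma \ref{drc} once, and these applications pay
$$O\left(q^{1/3}(L/\Lambda+1)\ell\right)=O(L/\ell^3+\Lambda).$$

\item There are $O(q^{1/3})$ subprocedures from Lemma \ref{ext}. At most $2q^{1/3}$ of them run at any one time, and all calls are made before time $L$. So their values of $\Delta$ add up to at most $2q^{1/3}L$. By (iii), they pay
$$O\left(q^{1/3}\ell^3\,10^dt\Lambda+\frac{\ell^3d\,q^{1/3}L}{\Lambda}\right)=O\left(10^d\ell^3s\Lambda+\frac{L}{\sqrt\ell}\right).$$
\end{enumerate}

Altogether,
$$L-1\le O\left(10^d\ell^3s\Lambda\right)+O\left(L/\sqrt\ell\,\right).$$
For large $q$ the last term is at most $L/2$. Therefore $L=O(10^d\ell^7sq^{1/3})\le sq^{1/3}2^{O(\sqrt\ell)}$, as required.
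\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the reduction from \cite{ms2}. Take a red/blue coloring of the triples of $[N]$ with no blue $P_n$, where $N=f(s;n)$. For $u<v$, let $\chi(u,v)\in[n]$ be the largest number of vertices in a blue monotone path whose last two vertices are $u,v$. A blue triple $u<v<w$ satisfies $\chi(u,v)<\chi(v,w)$, so every non-increasing set is a red clique. Hence $r_3(K_s,P_n)\le f(s;n)$, and we apply Theorem \ref{noninc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Let $k\ge4$ and $M=r_{k-1}(K_n,P_n)$. Erd\H os and Rado \cite{er} showed that any red/blue coloring of the $k$-tuples of an ordered set of size $2^{O(M^{k-1})}$ has $M+1$ vertices on which the color of a $k$-tuple depends only on its first $k-1$ vertices. This induces a coloring of the $(k-1)$-tuples of the first $M$ of these vertices, which has a red $K_n$ or a blue $P_n$. Adding the last vertex gives a $k$-uniform red $K_{n+1}$ or blue $P_{n+1}$. So $r_k(K_n,P_n)\le2^{O(M^{k-1})}$, and the result follows from Theorem \ref{main} by induction on $k$.
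\end{proof}

\section{Lexicographic sets}

\begin{proof}[Proof of Proposition \ref{lex}]
Let $M=\lfloor2^{k/2}\rfloor$. By a theorem of Erd\H os \cite{e}, there is a coloring $\phi$ of the pairs of $[M]$ with colors $0,1$ and no monochromatic $K_k$. Let $\pi$ be a permutation of $[r^2]$ with no monotone subsequence of length $r+1$. Order $[M]^{r^2}$ lexicographically. If $x$ and $y$ first differ in coordinate $e$, give their pair the color $2\pi(e)-\phi(x(e),y(e))$. This coloring has no monochromatic $K_k$.

Suppose that $x_1<\cdots<x_s$ satisfy $\chi(x_i,x_j)=c_i$ for all $i<j$, where $c_1\ge\cdots\ge c_{s-1}$. Let $e_i$ be the coordinate determined by the color $c_i$. Both $x_{i+1}$ and $x_{i+2}$ agree with $x_i$ before coordinate $e_i$, so $e_{i+1}\ge e_i$. Also $\pi(e_{i+1})\le\pi(e_i)$. Hence there are at most $r$ distinct coordinates $e_i$, and at most $2r$ distinct colors $c_i$. The vertices $x_i$ with a given value of $c_i$ form a monochromatic clique, so $s-1\le2r(k-1)$. Lexicographic sets of the other type give increasing subsequences of $\pi$ in the same way.
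\end{proof}

\end{document}
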